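# Sharp thresholds for simplicial sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset\mathbb Z^d$ be a finite set whose convex hull is a simplex of normalized volume $V$. The sumset $hA$ is known to attain its eventual size and structure by about $h=(d+1)V$, and Curran and Goldmakher conjectured thresholds of about $V$. We show that the structure appears earlier than conjectured. For $d\ge2$ it appears by $h=(\frac12+o(1))V$, where $\frac12$ is optimal. For each $\varepsilon>0$ it appears by $h=\varepsilon V$ in all sufficiently high dimensions. We also prove their exact conjectured threshold $V-|A|+2$, both for the size of $hA$ and for a Brion-type formula, with at most finitely many exceptions in all dimensions combined. Without the simplex hypothesis, that conjecture on the size is false in every dimension $d\ge2$.

## 1. Introduction

Let $hA$ be the set of sums of $h$ elements of a finite set $A\subset\mathbb Z^d$. Throughout, $A-A$ generates $\mathbb Z^d$, the convex hull of $A$ is $\Delta_A$, and $V=d!\operatorname{vol}(\Delta_A)$.

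**Theorem 1.1** (Khovanskii [11]). *There is a polynomial $p\in\mathbb Q[x]$ such that, for all large $h$,*
$$|hA|=p(h).\tag{1}$$

The set $hA$ stabilizes as well. Let $v_i$ be the vertices of $\Delta_A$, and let $T_i=\bigcup_{k\ge0}k(A-v_i)$ be the tangent cones. Granville and Shakan [5] showed that for large $h$,
$$hA=\bigcap_i\,(hv_i+T_i).\tag{2}$$
With $\sigma_Y=\sum_{y\in Y}X^y$, one may also ask when the following identity of rational functions, modelled on Brion's formula, holds:
$$\sigma_{hA}=\sum_iX^{hv_i}\sigma_{T_i}.\tag{3}$$

For $d=1$, Granville and Walker [8] proved (2) in the sharp range $h\ge V-|A|+2$. Call $A$ *simplicial* if $\Delta_A$ is a simplex. For such sets Curran and Goldmakher [3] proved (1) for $h\ge(d+1)V-3d-1$ and (2) for $h\ge(d+1)V-2d-2$. They proved (3) for $d=1$ and $h\ge2V-4$. They conjectured that (1) and (3) hold for $h\ge V-|A|+2$, and (2) for $h\ge V-|A|+d+1$.

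Granville, Shakan and Walker [6] lowered the simplicial thresholds to $(d+1)(V-|A|+d)-d+1$ for (1) and $(d+1)(V-|A|+d)$ for (2). The regularity bound of Hoa and Stückrad [10] has a similar size. For arbitrary $A$, Granville, Smith and Walker [7] proved (1) for $h\ge|A|^2V$, and Caviglia and Hilmer [2] gave a regularity bound $V^V(V-1)$ free of $d$ and $|A|$.

The Eisenbud–Goto conjecture for toric varieties would give (1) and (2) for $h\ge V-|A|+d+1$. It is known, for instance, for simplicial toric varieties with at most one singular point [9, 4]. Both of our theorems give more than that conjecture would.

**Theorem 1.2.** *For each $\varepsilon>0$ there are $V_0$ and $d_0$, depending only on $\varepsilon$, such that the following hold for simplicial $A$.*

1. *If $d\ge2$ and $V\ge V_0$, then (2) holds for all $h\ge(\frac12+\varepsilon)V$.*
2. *If $d\ge d_0$, then (2) holds for all $h\ge\varepsilon V$, whatever the value of $V$.*

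*Remark.* There are sets with $V$ arbitrarily large for which (2) fails at $h=2^{1-d}V-3$. So the constant $\frac12$ is optimal, and the worst threshold is linear in $V$ in each fixed dimension.

**Theorem 1.3.** *There is an absolute constant $C$ such that, for every simplicial $A$, the identities (1), (2) and (3) hold for all non-negative*
$$h\ge\max\{V-|A|+2,\ C-d\}.$$
*They hold for all non-negative $h\ge V-|A|+2$ whenever $V\ge C$ or $d\ge C$.*

*Remark.* Up to lattice equivalence, only finitely many sets have $V<C$ and $d<C$. We neither compute $C$ nor rule out exceptions among these sets. The bound $V-|A|+2$ for (1) is attained in every dimension.

We work with the cone over $A$ and its minimal elements, as in [3]. The factor $d+1$ in earlier bounds arises because each of the $d+1$ coordinates may be governed by a different long minimal element. We show that long minimal elements can point in at most two, opposite, directions.

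Section 2 reduces everything to the heights of certain critical points of the cone. Section 3 bounds these heights independently of $d$. Sections 4 and 5 describe critical points of height comparable to $V$. Sections 6 and 7 prove the theorems, and Section 8 gives the examples.

## 2. The cone and its critical points

Until Section 8, $A$ is simplicial and $n=d+1$. Lift $A$ to height $1$ in $\mathbb Z^{d+1}$, and take the lifted vertices as a basis $e_1,\dots,e_n$. In this basis $\mathbb Z^{d+1}$ becomes a lattice $\Gamma\supset\mathbb Z^n$. We write $|x|=\sum|x_i|$, which is the height of $x$ when $x\ge0$. Inequalities and maxima $\bigvee$ of vectors are taken coordinatewise.

Let $B$ be the set of lifted non-vertices. Each $b\in B$ lies in $[0,1)^n$ and has $|b|=1$. The cone over $A$ is $\mathcal C=\mathbb N^n+\mathbb NB$, and its slice at height $h$ is a copy of $hA$.

The group $G=\Gamma/\mathbb Z^n$ has order $V$, and $\equiv$ denotes equality in $G$. The set $B$ embeds in $G\setminus\{0\}$ and generates $G$. Let
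$$\delta=V-1-|B|$$
be the number of classes outside $B\cup\{0\}$. We repeatedly use the following fact:
$$y,y'\ge0,\quad y\equiv y',\quad y_i'<1\quad\Longrightarrow\quad y_i'\le y_i.\tag{4}$$

A point $x\in\mathcal C$ is *minimal* if no other $x'\in\mathcal C$ has $x'\equiv x$ and $x'\le x$. A minimal point is a sum of $|x|$ elements of $B$, and all its subsums are minimal. The first part of the next lemma is in [6].

**Lemma 2.1.** *Let a minimal point be a sum of $\ell$ elements of $B$, taking $r$ distinct values. No subsum with two or more terms is congruent to an element of $B\cup\{0\}$, and so $\ell\le\delta+1$. Moreover $r\ell\le2V$, and if $r\ge2$ then $2\ell-3\le\delta$.*

*Proof.* The first assertion follows from (4), and the partial sums then give $\ell-1\le\delta$.

Order the terms $b_1,\dots,b_\ell$ so that the last $r$ are distinct. Consider the classes
$$b_1+\dots+b_i+b_k\qquad(0\le i<\ell,\ \ \max(i,\ell-r)<k\le\ell).$$
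They are distinct, since a coincidence would make some $b_k$ congruent to a longer subsum. Their number is $\sum_i\min(r,\ell-i)\ge r\ell/2$. If $r\ge2$, at least $2\ell-3$ of them have $i\ge1$, and these lie outside $B\cup\{0\}$. ∎

**Definition.** Fix $u\in\Gamma$. For $x\in\mathcal C$ with $x\equiv u$ and $x\le u$, the *tight set* of $x$ is $J(x)=\{j:x_j=u_j\}$. Such an $x$ is a *witness* if it is minimal and $J(x)$ is minimal under inclusion among all tight sets. The point $u$ is *critical* if every coordinate is tight for some witness. It is a *corner* if the minimal tight sets are exactly the $n$ singletons.

A critical point is the maximum of its witnesses. The tight sets encode the usual Koszul simplicial complex of a monomial module.

**Lemma 2.2.** *If (2) fails at $h$, there is a corner of height at least $h+n$. If all critical points have height at most $M$, then (1), (2) and (3) hold for all non-negative $h\ge M-d$.*

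*Proof.* A failure of (2) is a point $w\in\Gamma\setminus\mathcal C$ of height $h$ such that $w+ke_i\in\mathcal C$ for every $i$ and all large $k$. The set $(w+\mathbb N^n)\setminus\mathcal C$ is then finite. If $w'$ is maximal in it, then $w'+(1,\dots,1)$ is a corner. This proves both claims about (2).

Put $X_i=X^{e_i}$ and $e_F=\sum_{i\in F}e_i$. Then
$$\sum_{x\in\mathcal C}X^x=\frac{\sum_u\kappa(u)X^u}{\prod_i(1-X_i)},\qquad \kappa(u)=\sum_F(-1)^{|F|}1_{\mathcal C}(u-e_F).\tag{5}$$
If $j$ is tight for no witness of $u$, the terms for $F\not\ni j$ and $F\cup\{j\}$ cancel. So $\kappa$ is supported on critical points. Hence $|hA|$ equals the polynomial $\sum_u\kappa(u)\binom{h-|u|+d}{d}$ for $h\ge M-d$.

For $m\ge-d$, the sum of all monomials of degree $m$ in $X_1,\dots,X_n$ (zero if $m<0$) equals $\sum_iX_i^m\prod_{j\ne i}(1-X_j/X_i)^{-1}$. For $h\ge M-d$, the height-$h$ part of (5) is therefore
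$$\sum_iX_i^h\,\frac{\sum_u\kappa(u)X^{u-|u|e_i}}{\prod_{j\ne i}(1-X_j/X_i)}.$$
The $i$th fraction is the sum of $X^{x-|x|e_i}$ over $x\in\mathcal C\setminus(e_i+\mathcal C)$. This lists each point of $T_i$ once, which proves (3). ∎

## 3. A bound independent of the dimension

Fix a critical point $u$, and a representation of each witness as a sum of elements of $B$. For $w>0$, let $B_w$ be the set of elements that occur at least $w$ times in some witness.

**Lemma 3.1.** *If $B_w\ne\varnothing$ and $D\ge1$, the sums of at most $D$ elements of $B_w$ occupy at most $4DV/w$ classes.*

*Proof.* Let $Y$ be this set of classes, let $H=\langle B_w\rangle$ have index $q$, and let $k\ge1$ be least with $kY=H$. Olson's inequality [12] says that $|jY|\ge\min\{|H|,(j+1)|Y|/2\}$ when $Y$ contains $0$ and generates $H$. Thus $|H|\ge k|Y|/2$. With $\tau=kD/w$, it suffices to show that $q\ge1/(2\tau)$.

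Suppose not, so that $\tau<\frac12$. Each class in $H$ has a representative $y\in\mathcal C$ with $y\le\tau u$ and $|y|<w$. Some $u_j$ is at least $1/\tau$, since otherwise (4) would contradict the minimality of $\lceil w\rceil b$ for $b\in B_w$.

Take a witness $x$ tight at $j$. Split it into subsums $x'+x''$, with $x''$ in $H$ and $|x'|<q$. Replace $x''$ by its representative $y$. By (4), coordinates with $u_i<1/\tau$ do not increase. The others become less than $q+\tau u_i<u_i$. The tight set has shrunk, a contradiction. ∎

**Lemma 3.2.** *A subset of $B$ spanning a real vector space of dimension $\rho$ contains $\gg\rho$ elements whose subset sums are distinct in $G$.*

*Proof.* Put $b^*=b-e_j$ if $b_j>\frac12$, and $b^*=b$ if there is no such $j$. Then $|b^*|\le1$, and all entries of $b^*$ have absolute value at most $\frac12$.

Let $E$ be the set of indices $j$ that occur. The $b^*$ have rank at least $\rho-|E|$. For each $j\in E$, choose one corresponding $b^*$ and an index $\pi(j)\ne j$ where it is positive. A random two-colouring of the indices yields $E'\subset E$ with $|E'|\ge|E|/4$ and $\pi(E')\cap E'=\varnothing$. The resulting $E'\times E'$ matrix is strictly diagonally dominant by columns. So the $b^*$ have rank at least $\max\{\rho-|E|,|E|/4\}\ge\rho/5$.

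Take a nonsingular square submatrix of maximal size from the columns $b^*$. At least half its rows have absolute sum at most $2$. These rows contain a nonsingular $R\times R$ submatrix with $R\ge\rho/10$.

Select each of its columns independently with probability $\frac1{16}$. Call a row *bad* if its selected entries $m_k$ have $\sum|m_k|\ge1$. A bad row has $\sum_{k\ne k'}|m_km_{k'}|\ge\frac12$, whereas this sum has expectation at most $4/16^2$. So each row is bad with probability at most $\frac1{32}$.

For some selection, the columns outnumber the bad rows by at least $R/32$. Hence at least $R/32$ columns remain independent when the bad rows are deleted. If a combination of these columns with coefficients $0,\pm1$ is integral, it vanishes on the good rows, and so is trivial. ∎

We also use Auerbach's basis argument. If finitely many vectors $y$ with $|y|\le\ell$ span a space of dimension $\rho$, then
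$$\sum_i\max_y|y_i|\le\rho\ell.\tag{6}$$
Indeed, in a basis of maximal volume chosen among them, every $y$ has coefficients in $[-1,1]$.

**Proposition 3.3.** *We have $|u|\ll V$, with an absolute constant. For each $\varepsilon>0$ there are $O_\varepsilon(1)$ witnesses whose maximum is within $\varepsilon V$ of $u$. If $|u|\ge\varepsilon V$, some element occurs $\gg_\varepsilon V$ times in a witness.*

*Proof.* For a witness $x$ and $k\ge0$, let $x^{(k)}$ be the subsum formed by the elements whose multiplicity lies in $(2^{-k-1}V,2^{-k}V]$. If there are $r\ge1$ such elements, then $|x^{(k)}|\le r2^{-k}V$, and $|x^{(k)}|\le2V/r$ by Lemma 2.1. So $|x^{(k)}|\ll2^{-k/2}V$.

Put $w=2^{-k-1}V$. If $D\ge1$ elements of $B_w$ have distinct subset sums, Lemma 3.1 gives $2^D\le2^{k+3}D$. By Lemma 3.2, $B_w$ spans a space of dimension $O(k+1)$. Then (6) gives
$$\Big|\bigvee_xx^{(k)}\Big|\ll(k+1)2^{-k/2}V.$$
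Summing over $k$ proves the first and last claims.

For the second, choose $k_0$ so that the layers $k>k_0$ contribute at most $\varepsilon V/2$. The truncations $\sum_{k\le k_0}x^{(k)}$ have norm at most $V$ and lie in a space of dimension at most $\rho=O_\varepsilon(1)$. Take the witnesses whose truncations form a maximal $\varepsilon V/(2\rho)$-separated set, and apply (6) to the differences. ∎

## 4. Long witnesses

We now consider a sequence of pairs $(A,u)$, with $u$ critical, $V\to\infty$ and $|u|\gg V$. The dimension may vary. All objects depend on the index of the sequence unless called *fixed*. Assertions and limits are understood along a non-principal ultrafilter. Thus a bounded integer is fixed, and a non-negative quantity is either $o(V)$ or $\gg V$.

A witness $x=\sum z_bb$ is *long* if $|x|\gg V$. It then has $O(1)$ distinct terms, by Lemma 2.1. Let $B(x)$ be the set of those with $z_b\gg V$, and call them *heavy*. A witness is *anchored* if it is tight at some $j$ with $u_j\gg V$. Anchored witnesses are long.

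Choose a heavy element $\theta$, taking it from an anchored witness if there is one. The order of a heavy element tends to infinity. For heavy $b$, apply Lemma 3.1 with $D$ large and fixed to the $\binom{D+2}2$ sums of at most $D$ copies of $b$ and $\theta$. This gives fixed nonzero integers $s,t$ with $sb\equiv t\theta$. The ratio $\xi(b)=t/s$ is well defined.

The vector $b-\xi(b)\theta$ has bounded norm and bounded denominators. So it has $O(1)$ nonzero entries, and each is fixed. Put
$$P(x)=\sum_{b\in B(x)}z_b\xi(b)$$
for long $x$, and $P(x)=0$ otherwise. Then
$$x=P(x)\theta+R(x)+o(V),\tag{7}$$
where $R(x)$ is supported on $O(1)$ coordinates.

All $b\in B(x)$ have the same sign of $\xi(b)$, since $x$ has no nonempty subsum congruent to $0$. We call this the *sign* of $x$. In particular $|P(x)|\asymp V$ for long $x$.

**Lemma 4.1.** *Let $x,x'$ be long witnesses of the same sign. Suppose that $x$ is tight at $j$, that $u_j\gg V$, and that $|P(x')|\ge|P(x)|-o(V)$. Then $P(x')=P(x)+o(V)$ and $x_j'=u_j-o(V)$.*

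*Proof.* For $b\in B(x)\cup B(x')$ let
$$\mu_b=\lim\Big(\frac{z_b'}{|P(x')|}-\frac{z_b}{|P(x)|}\Big),$$
so that $\sum\mu_b\xi(b)=0$. Only $O(1)$ of the linear forms $f_i(m)=\sum_bm_b(b-\xi(b)\theta)_i$ are nonzero, and these are fixed and rational. They satisfy
$$f_i(\mu)=\lim\Big(\frac{x_i'}{|P(x')|}-\frac{x_i}{|P(x)|}\Big).$$
By rationality there is a fixed integer vector $m$ with $\sum m_b\xi(b)=0$, such that $m_b$ has the sign of $\mu_b$ and $f_i(m)$ has the sign of $f_i(\mu)$, zeros included. After scaling, $\sum m_bb\equiv0$.

Put $x''=x+\sum m_bb$, so that $x_i''=x_i+f_i(m)$. This point lies in $\mathcal C$, because $m_b<0$ implies $z_b\gg V$. If $f_i(m)>0$, the hypothesis on $P(x')$ gives $x_i'-x_i\gg V$, so $x_i''<u_i$. Thus $x''\le u$ and $J(x'')\subset J(x)$.

Since $x$ is a witness, $x''$ is still tight at $j$, so $f_j(\mu)\ge0$. That is, $u_j/|P(x)|\le x_j'/|P(x')|+o(1)$. As $x_j'\le u_j$, both conclusions follow. ∎

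So an anchored witness maximizes $|P|$, up to $o(V)$, among the witnesses of its sign.

**Proposition 4.2.** *At least one of the following holds.*

* **(I)** *Some witness has height at least $|u|-o(V)$.*
* **(II)** *There are anchored witnesses $x^+,x^-$ of opposite signs with $|u|\le|x^+|+|x^-|+o(V)$.*

*Proof.* Fix $\varepsilon>0$, and take witnesses $x^1,\dots,x^k$ from Proposition 3.3. Let $x^+$ be a positive anchored witness. If there is none, let $x^+$ be the $x^r$ with largest $P$. Let $x^-$ be a negative anchored witness, or $0$ if there is none. By the choice of $\theta$, if $x^-\ne0$ then $x^+$ is anchored. In all cases $P(x^r)\le P(x^+)+o(V)$.

Let $E$ be the union of the supports of $R(x^+)$ and the $R(x^r)$. By (7), the coordinates outside $E$ contribute at most $\sum_{i\notin E}x_i^++\varepsilon V+o(V)$ to $|u|$. For each of the $O(1)$ indices $i\in E$, either $u_i=o(V)$, or Lemma 4.1 gives $u_i\le\max(x_i^+,x_i^-)+o(V)$.

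Hence $|u|\le|x^+|+|x^-|+\varepsilon V+o(V)$. Now let $\varepsilon\to0$, using the longest witness for (I). ∎

In case (II), put $B'=B(x^+)\cup B(x^-)$. Let $\Lambda$ be the abelian group generated by $B'$ subject to all the fixed relations that hold in $G$. This is a fixed group mapping to $G$, and $\xi$ extends to a homomorphism $\Lambda\to\mathbb Q$ with finite kernel.

Rescale $\xi$, and with it $P$, so that $|\xi(b)|$ is the index of $\mathbb Zb$ in $\Lambda$. An interval of length $Y$ then has $Y+O(1)$ preimages in $\Lambda$. Write $P_\pm=|P(x^\pm)|$, and let $I$ be the union of the supports of the elements of $B'$.

**Lemma 4.3.** *In case (II), $|I|=O(1)$ and $u_i\gg V$ for all $i\in I$. For fixed $\varepsilon>0$, no $\alpha\in\Lambda$ with*
$$\varepsilon V\le|\xi(\alpha)|\le P_++P_--\varepsilon V\tag{8}$$
*maps into $B\cup\{0\}$. The image of $\Lambda$ contains at least $P_++P_--o(V)$ classes outside $B\cup\{0\}$.*

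*Proof.* If $b,b'\in B'$ have opposite signs, then $sb+tb'$ is an integer vector for some fixed $s,t>0$. This proves the claims about $I$. It also shows that every element of $\Lambda$ is a non-negative combination of $B'$.

Let $y^\pm$ be the sum of the heavy terms of $x^\pm$. Suppose that $\beta\in\Lambda$ has $\xi(\beta)=\tau P(x^\pm)$ with $0\le\tau\le1$. Round down the multiplicities in $\tau y^\pm$. The result differs from $\beta$ by one of finitely many elements of $\Lambda$. So $\beta$ is represented by a sum $y(\beta)$ of elements of $B'$ with $y(\beta)\le\tau u+O(1)$.

Suppose that $\alpha$ satisfies (8) and maps to $p\in B\cup\{0\}$. By symmetry assume $\xi(\alpha)>0$. Regard $y^+$ as an element of $\Lambda$, and put
$$x'=(x^+-y^+)+p+y(y^+-\alpha)\in\mathcal C.$$
Here $\tau$ is bounded away from $1$, and $p$ is supported on $I$. So $x'\equiv x^+$, the two points agree outside $I$, and $x_i'<u_i$ on $I$. But $x^+$ is anchored, so it is tight somewhere in $I$. This is a contradiction.

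Take $\varepsilon$ small. An element with $0<|\xi(\alpha)|<\varepsilon V$ has a multiple satisfying (8), so it does not map to $0$. A nonzero element with $\xi(\alpha)=0$ is fixed, so it does not map to $0$ either. Hence the elements with $-P_-+\varepsilon V\le\xi\le P_+-\varepsilon V$ and $|\xi|\ge\varepsilon V$ give distinct classes outside $B\cup\{0\}$. ∎

## 5. Witnesses of height more than $V/2$

Case (I) leads to the following situation, which can be treated exactly for every $V$.

**Proposition 5.1.** *Let $x=\ell\theta$ be a witness of a critical point $u$, where $\theta\in B$ and $\ell>V/2$. Then $u-x$ has at most one nonzero coordinate. If $\theta$ has at least three nonzero coordinates, then $|u|\le\delta+1$.*

*Proof.* The element $\theta$ generates $G$. Put $N=V-\ell<V/2$. By Lemma 2.1, every other $b\in B$ is congruent to $-s_b\theta$ with $1\le s_b<N$. Thus
$$b=\lceil s_b\theta\rceil-s_b\theta.$$
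For a multiset $y$ of such elements, write $s(y)=\sum_{b\in y}s_b$. Call $y$ a *block* if it is minimal subject to $s(y)\ge N$. A block has $t\ge2$ elements, and $s(y)<V$. Put $\nu(y)=\sum_{b\in y}\lceil s_b\theta\rceil-V\theta\in\mathbb Z^n$. Then
$$x+\nu(y)=\sum_{b\in y}b+(s(y)-N)\theta\in\mathcal C.$$
We have $\nu(y)\ne0$. Otherwise $x$ would have a representation with two distinct terms, although $2\ell-3\ge V-2>\delta$. Since $x$ is minimal, $\nu_i(y)\ge1$ for some $i$. We say that $y$ *overshoots* at $i$.

*Each block overshoots at only one coordinate.* Suppose that $y$ overshoots at $i$, and list its values $s_b$ as $s_1\ge\dots\ge s_t$. Put
$$n_k=\lceil s_k\theta_i\rceil\ge1,\qquad \Sigma=\sum_{k<t}n_k,\qquad \phi=\sum_{k<t}s_k\theta_i.$$
Then
$$2\phi<V\theta_i\le\Sigma+n_t-1,\tag{9}$$
so $\Sigma-\phi>(\Sigma-n_t+1)/2\ge(t-1)/2$. Thus the first $t-1$ elements have more than half their total height in coordinate $i$. This determines $i$.

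*All blocks overshoot at the same coordinate.* Let $\beta$ have the least $s_\beta$. It suffices to show that $\beta_i>\frac12$, which is clear if $s_\beta\theta_i<\frac12$.

Otherwise $n_k\le2s_k\theta_i$ for all $k$, so (9) forces $n_t\ge2$. Since $\phi>\Sigma-t+1$, we get
$$2(\Sigma-t+1)+1\le V\theta_i\le\Sigma+n_t-1.$$
Hence $\Sigma\le n_t+2(t-2)$. But $\Sigma\ge n_1+2(t-2)$, so equality holds throughout. In particular $n_1=n_t$ and $2\phi>V\theta_i-1$.

It follows that $\phi+s_\beta\theta_i>N\theta_i$, so replacing the last element of $y$ by $\beta$ gives another block. This does not increase $\nu$, so the new block also overshoots at $i$. The equality $n_1=n_t$ for the new block says that $\lceil s_\beta\theta_i\rceil=n_1$. Hence $\beta_i\ge b_i$ for every $b\in y$, and so $\beta_i>\frac12$.

*Conclusion.* If every witness has tight set $J(x)$, then $u=x$ and Lemma 2.1 applies. Otherwise let $x'$ be any witness with $J(x')\ne J(x)$. Write $x'=z\theta+\sum_{b\in y}b$, where $s(y)-z=N+(k-1)V$. Then
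$$x'=x+\sum_{b\in y}\lceil s_b\theta\rceil-kV\theta.$$
Minimality of $x'$ gives $k\ge1$. So $y$ contains disjoint blocks $y_1,\dots,y_k$, and $x'\ge x+\sum_r\nu(y_r)$. Let $j$ be the coordinate at which blocks overshoot.

Choose $i\in J(x)\setminus J(x')$. Some block, say $y_1$, has $\nu_i(y_1)<0$. The point $x''=x+\nu(y_1)$ is at most $u$, and its tight set lies in $(J(x)\setminus\{i\})\cup\{j\}$. Since $x$ is a witness, $x''$ must be tight at $j$. This forces $k=1$, and then $x'=x''$ by minimality.

Hence every witness has its tight set inside $J(x)\cup\{j\}$, and $u=x+\nu_j(y_1)e_j$. If $y_1$ has $t$ elements, then $\nu_j(y_1)\le\sum_{b\in y_1}b_j<t$. So $|u|\le\ell+t-1$.

Outside $B\cup\{0\}$ we have the classes $2\theta,\dots,\ell\theta$, and the partial sums of $y_1$ with $2,\dots,t-1$ terms. If $\theta$ has at least three nonzero coordinates, we also have $-\theta$, since $\lceil\theta\rceil-\theta$ has height at least $2$. These classes are distinct, so $\delta\ge\ell+t-2$. ∎

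## 6. The sharp thresholds: proofs of Theorems 1.2(1) and 1.3

### Proof of Theorem 1.2(1)

If the statement fails, Lemma 2.2 gives a sequence of corners with $n\ge3$, $V\to\infty$ and $|u|\ge(\frac12+\varepsilon)V$. Apply Proposition 4.2.

In case (I), Lemma 2.1 shows that the longest witness $x$ is a multiple of a single element. By Proposition 5.1, $u-x$ has at most one nonzero coordinate. At a corner it has $n-1\ge2$, a contradiction.

In case (II), Lemma 4.3 gives $P_++P_-\le V+o(V)$. Since $|x^+|+|x^-|\ge(\frac12+\varepsilon-o(1))V$, some element of $B'$ has $|\xi|=1$. Rename it $\theta$, and reverse signs if necessary so that $\xi(\theta)=1$. Then $\theta$ generates $\Lambda$. The image of $\Lambda$ has more than $V/2$ elements, so $\theta$ generates $G$.

By Lemma 4.3, every $b\in B$ is congruent to $k\theta$ with $k=o(V)$. Lemma 2.1 excludes $k\ge2$. So every $b\ne\theta$ is congruent to $-s_b\theta$ with $1\le s_b=o(V)$, and is negative if it is heavy. A positive witness contains $\gg V$ copies of $\theta$, and so contains no other term. Thus $x^+=P_+\theta$ is the only positive witness. Say it is tight at coordinate $1$.

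No coordinate of $\theta$ vanishes, since such a coordinate would be tight for all witnesses. Hence $n$ is bounded and all $u_i\gg V$, by Lemma 4.3. Lemma 4.1 now gives $x_j^-=u_j-o(V)$ for all $j\ne1$.

For $b\ne\theta$, the inequality $b_j>s_b\theta_j$ requires $s_b\theta_j<\frac12$. As $|b|=1$, this can happen only when $\theta_j$ is the unique smallest coordinate of $\theta$. Choose $j\ne1$ that is not of this kind. Then
$$P_+\theta_j\le u_j\le P_-\theta_j+o(V).$$
Since $u_j\gg V$, it follows that $P_+\le P_-+o(V)$.

Let $b\in B(x^-)$ have the least value $s=s_b$. If $\theta_1>1-1/s$, then $b_2+b_3=2-s(\theta_2+\theta_3)>1$, which is impossible. So $\theta_1\le1-1/s$, and in particular $s\ge2$. Therefore
$$|u|\le\Big(1-\frac1s\Big)P_++\frac{P_-}s+o(V)\le\frac{P_++P_-}2+o(V)\le\frac V2+o(V),$$
a contradiction. ∎

### Proof of Theorem 1.3

We show that, for large $V$, every critical point has
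$$|u|\le\delta+2.\tag{10}$$
For bounded $V$, Proposition 3.3 bounds $|u|$ by an absolute constant. Since $\delta+2-d=V-|A|+2$, the theorem then follows from Lemma 2.2.

Suppose first that $B$ lies on one edge, say the edge joining $e_1$ and $e_2$. Critical points vanish in the other coordinates. Either $u$ is minimal and Lemma 2.1 applies, or $u-e_1,u-e_2\in\mathcal C$ and $u-e_1-e_2\notin\mathcal C$. In the second case, (2) fails at $h=|u|-2$ for the one-dimensional set on that edge. The Granville–Walker theorem gives $|u|-2<V-|B|$, which is (10).

Now suppose that $B$ lies on no edge. Call a class *high* if its representative in $[0,1)^n$ has height at least $2$. We claim that at least $V/12$ classes are high when $V$ is large.

Coordinate $i$ defines a character $G\to\mathbb R/\mathbb Z$ of some order $q_i$. It is nonzero on a proportion $1-1/q_i$ of $G$. At least three of these characters are nontrivial.

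* If at least five are nontrivial, then on average at least $\frac52$ of a chosen five are nonzero.
* If three or four are nontrivial, then at least two have large order, because the characters separate points and sum to zero. On average at least $\frac52-o(1)$ of them are nonzero.

In either case, at least $V/6$ classes $p$ have three or more nonzero coordinates. For each such $p$, one of $\pm p$ is high. This proves the claim, and gives $\delta\ge V/12$.

If (10) fails for arbitrarily large $V$, we can therefore apply Proposition 4.2.

In case (II), Lemma 4.3 gives
$$P_++P_--o(V)\le\delta\le|x^+|+|x^-|+o(V).$$
So $|\xi(b)|=1$ for all $b\in B'$, and $B'=\{b,b'\}$ with $b+b'\equiv0$. Then $b+b'$ is an integer vector of height $2$, so $|I|=2$. No class in the image of $\Lambda$ is high. Hence $\delta\ge P_++P_-+V/12-o(V)$, a contradiction.

In case (I), the longest witness has height $\ell\ge\delta-o(V)$. By Lemma 2.1 it equals $\ell\theta$ for some $\theta\in B$, and
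$$\text{all but }o(V)\text{ of the classes outside }\{0,\theta,\dots,\ell\theta\}\text{ lie in }B.\tag{11}$$
Some multiples of $\theta$ are therefore high, so $\theta$ has at least three nonzero coordinates. By Proposition 5.1, $\ell\le V/2$.

Suppose that $\langle\theta\rangle\ne G$. By (11), almost every $p\notin\langle\theta\rangle$ has both $p$ and $-p$ in $B$, and so has only two nonzero coordinates. Take three nonzero coordinates of $\theta$, with denominators $r_1,r_2,r_3$. Then $\sum1/r_k\le|\theta|=1$, and equality would bound the order of $\theta$. So $\sum1/r_k<1$, and hence $\sum1/r_k\le41/42$. In each coset of $\langle\theta\rangle$, all three coordinates are therefore nonzero on a proportion at least $1/42$. This is a contradiction.

So $G=\langle\theta\rangle$. Put $N=V-\ell\ge\ell$. By (11) there is $b\in B$ with $b\equiv-s\theta$ and $N/2\le s\le N/2+\ell/8$. Then $2b\equiv k\theta$ with $3\ell/4\le k\le\ell$. Since $k\theta$ is minimal, $2b_j\ge k\theta_j+1$ for some $j$. It follows that $0<\theta_j<1/k$.

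For $1\le s'\le\ell/8$, the fractional part $\{-s'\theta_j\}$ therefore exceeds $\frac56$. Choose $i\ne j$ with $0<\theta_i\le\frac12$. At least a third of these $s'$ have $\{s'\theta_i\}\in(0,\frac12]$, and for them the class $-s'\theta$ is high. This contradicts (11). ∎

## 7. High dimensions: proof of Theorem 1.2(2)

By Lemma 2.2 and Proposition 3.3, it suffices to prove the following.

**Proposition 7.1.** *Let $u$ be a corner, and suppose that $\theta\in B$ occurs $\ell\ge V/a$ times in a witness. Then $n$ is bounded in terms of $a$.*

*Proof.* All implied constants depend only on $a$. We have $\ell\theta\le u$, and $H=\langle\theta\rangle$ has index $q<a$. A *progression of length $Y$* is a set of classes $\{p+k\theta:0\le k\le Y\}$. If $Y\gg\ell$, then $O(1)$ such progressions cover $G$.

A *$j$-sum* is a sum of elements of $B$ that is congruent to $u$, is at most $u$, and is tight at no coordinate other than $j$. It must then be tight at $j$. Our aim is to find $j$-sums, for nearly all $j$, that use only a bounded subset of $B$.

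**Step 1: packets.** Put $\eta=1/(10a)$. By pigeonhole, each $b\in B$ satisfies $mb\equiv s\theta$ for some $1\le m\le M=O(1)$ and $|s|\le\eta\ell$. Fix such $m$ and $s$, and put $\psi_b=s/m$.

The *label* of $b$ records $m$, the residue of $s$ modulo $m$, whether $s<0$, and the class $b-\lfloor\psi_b\rfloor\theta$. There are $O(1)$ labels, since $G$ has at most $qm$ elements killed by $m$. Elements with the same label satisfy $b'\equiv b+(\psi_{b'}-\psi_b)\theta$, with an integer coefficient.

A *packet* is a collection of $m$ terms with a common label. Its *shift* $\sum\psi_b$ is an integer of absolute value at most $\eta\ell$. Its sum is congruent to its shift times $\theta$.

Distinct coordinates define distinct characters of $G$, since otherwise they would be tight for the same witnesses. At most $q$ characters take a given value at $\theta$. So, for any constant $W$, only $O_W(1)$ coordinates have $\ell\theta_j<W$. We discard these, and choose $W$ large at the end. Let $\vartheta$ be the $(q+2M+1)$th smallest coordinate of $\theta$. We also discard the $j$ with $\theta_j<\vartheta$.

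**Step 2: an extremal $j$-sum.** Choose a $j$-sum $x$ with the least number $L$ of terms other than $\theta$. Subject to this, let it have the least number $z$ of copies of $\theta$. From now on, "term" means one of the $L$ terms.

Suppose that $z\ge\ell/8$. By (4) and the choice of $z$, no term $b$ has an element of $B\setminus\{\theta\}$ congruent to $b+\Delta\theta$ with $0<\Delta\le\ell/8$. Only $O(1)$ elements $b$ have this property, so $x$ is of the desired form.

Now suppose that $z<\ell/8$, and put $t=\ell/L$. The terms contribute at least $\frac78\ell\theta_j$ to coordinate $j$. So $L\ge W/2$ and $t\theta_j\le2$. Call $i$ *fast* if $t\theta_i>4$. Since $L<\ell\theta_i/4$ for fast $i$, we have:

> **(F)** A sum of at most $L$ elements of $B$ and at most $\ell/2$ further copies of $\theta$ is less than $u$ in every fast coordinate.

No packet in $x$ has shift $s\in[0,t/5]$. Otherwise, by (4) and (F), replacing it by $s\theta$ would reduce $L$. So only $O(1)$ terms have $0\le\psi_b\le t/(5M)$.

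We also claim that, summing over the terms,
$$\sum|\psi_b|\ll\ell.\tag{12}$$
The Beck–Fiala theorem [1] says that vectors of $\ell_1$-norm at most $1$ can be split into two groups whose sums $y,y'$ satisfy $|y_i-y_i'|\le2$ for all $i$. Split the terms in this way. If (12) fails, one group, say that of $y'$, contains disjoint packets whose shifts have one sign and total at least $|H|$ in absolute value.

Take all but fewer than $q$ terms of $y$, so that their sum lies in $H$. Add those packets one at a time until the total is congruent to $s\theta$ with $0\le s\le\eta\ell$. Replace everything taken by $s\theta$. By (4), coordinates with $\ell\theta_i<10a$ do not increase. Each other coordinate, including $j$, becomes at most
$$u_i/8+(u_i/2+1)+q+\eta u_i<u_i.$$
The tight set is now empty, which is impossible. This proves (12).

Consequently there is $C_1=O(1)$ such that at most $L/2$ terms have $|\psi_b|>C_1t$.

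**Step 3: negative terms.** Suppose that some term has $-C_1t\le\psi_b<0$. Then $mb+m|\psi_b|\theta$ is an integer vector. At most $q$ coordinates have $\theta_i=0$, and at most $2M$ have $mb_i>\frac12$. All the others have $m|\psi_b|\theta_i\ge\frac12$. Thus $1/t\ll\vartheta\le\theta_j\le2/t$.

The terms now contribute $\gg L$ to coordinate $j$. By (12), some term $b'$ has $b_j'\gg1$ and $|\psi_{b'}|\ll1/\vartheta$. The elements of $B$ satisfying this last bound lie in $O(1)$ progressions of length $\gamma/\vartheta$, independent of $j$, where $\gamma$ is a sufficiently small constant.

Let $\beta$ be the first element of $B$ in the progression containing $b'$. By (4), $\beta_j\ge b_j'-\gamma\theta_j/\vartheta\gg1$. Each $\beta$ has $O(1)$ coordinates of this size. So this case occurs for only $O(1)$ indices $j$, and we discard them.

For the remaining $j$, and $W$ large,
$$\text{at least }L/3\text{ terms satisfy }\ t/(5M)<\psi_b\le C_1t.\tag{13}$$

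**Step 4: gaps in $B$.** We claim that there is $C_2=O(1)$ such that, for every term $b$,
$$\text{no }b'\in B\text{ is congruent to }b+\Delta\theta\text{ with }C_2t\le\Delta\le\ell/C_2.\tag{14}$$

By (12) and the divergence of $\int dr/r$, there is $r$ with $C_1t\le r\ll t$ such that at most $\ell/(4Mr)$ terms have $|\psi|>r$. Call the other terms *short*. Divide the short terms other than $b$ into packets, with $O(1)$ left over.

Call $i$ *slow* if $Mr\theta_i<1$. Call $i$ *crowded* if it is not slow and the short terms contribute at least $u_i/4$ to it. This contribution is $\gg L$. So there are $O(1)$ crowded coordinates, and each has $\theta_i\le4/t$.

Suppose that $b'$ violates (14). For large $W$ we can choose $O(1)$ packets that together contribute at least $1+Mr\theta_i$ to each crowded coordinate $i$. Their total shift is $O(t)$, which is less than $\Delta$ if $C_2$ is large. By (13), the packets of positive shift have total shift $\gg\ell$. So we can add such packets until the total shift is $\Delta+s$, with $0\le s\le Mr$.

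Replace $b$ and all the chosen packets by $b'+s\theta$. There are three kinds of coordinate to check.

* If $i$ is slow, each packet contributes at least its shift times $\theta_i$, by (4). Also $b_i'\le b_i+\Delta\theta_i$. So coordinate $i$ does not increase.
* If $i$ is crowded, it does not increase, by the choice of the first packets.
* Any other coordinate becomes at most $(\frac18+\frac14+\frac14)u_i+2Mr\theta_i$. This is less than $u_i$ for large $W$.

We have obtained a $j$-sum with smaller $L$. This proves (14).

**Step 5: a bounded set of terms.** Take a term as in (13). Among the elements with its label, let $\psi^*$ be the largest value of $\psi$ not exceeding $\ell/C_2$. By (14), $t\asymp\psi^*$. Hence, as $j$ varies, the power of two $t_0$ with $t_0\le t<2t_0$ takes $O(1)$ values.

Fix $t_0$, and let $E$ be the set of all terms of the corresponding $j$-sums. By (14), $E$ is covered by $O(1)$ progressions of length $2C_2t_0$. It is therefore covered by $O(1)$ progressions of length $t_0/100$.

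In one of these, let $\beta$ be the first element of $E$, and let $b\equiv\beta+\Delta\theta$ be another. Consider the coordinates with $t_0\theta_i\le4$. On them $b=\beta+\Delta\theta$, except possibly for a drop of $1$ at a coordinate where $\beta_i\ge0.96$. There is at most one such coordinate, so the elements of $E$ in this progression are of at most two kinds.

Let $b^*$ be the first element of the same kind as $b$. Then $b\equiv b^*+\Delta'\theta$ with $0\le\Delta'\le t/100$, and the two sides agree in every coordinate that is not fast. Make this replacement for every term. It adds at most $\ell/100$ copies of $\theta$, so by (F) the result is a $j$-sum.

We now have a set $B^*\subset B$ of size $O(1)$ that supplies a $j$-sum for all but $O(1)$ indices $j$. We finish with the parity argument of Doignon, Bell and Scarf (see [13]). The multiplicity vectors of these sums lie in one coset of a lattice of rank $|B^*|$. If there are more than $2^{|B^*|}$ of them, two have their midpoint in that coset. The midpoint gives a point of $\mathcal C$ that is congruent to $u$, is at most $u$, and has empty tight set. This is impossible, so $n=O(1)$. ∎

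## 8. Conclusions: examples and open questions

In this section $e_1,\dots,e_d$ is the standard basis of $\mathbb Z^d$.

**The constant in Theorem 1.2.** Let $m\ge4$ be even. Let $A$ consist of the lattice points of $\operatorname{conv}(0,me_1,2e_2,\dots,2e_d)$ other than $2e_1,\dots,(m-2)e_1$. Then $V=2^{d-1}m$.

For $h=m-3$, the point $(m-2)e_1$ is not in $hA$. It lies in the translated tangent cones at $0$ and $me_1$, because $e_1,(m-1)e_1\in A$. It also lies in the others. Indeed, the tangent cone at $2e_i$ contains all lattice points of its real cone, since it contains a translate of the lattice points of $\frac12\Delta_A$, an iterated pyramid over a segment. So (2) fails at $h=2^{1-d}V-3$.

**The bound in Theorem 1.3.** Let $A=\{0,1,k+1,k+2,\dots,V\}$ with $2\le k\le V-2$, so that $\delta=k-1$. The point $k$ shows that (2) fails at $h=k-1$. This gives a corner of height $\delta+2$, the largest possible.

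In dimension one, all critical points of that height are corners and have $\kappa=-1$. So the numerator of $\sum|hA|t^h$ has degree $\delta+2$. Taking pyramids preserves this numerator. For $d<k$ we obtain simplicial sets in $\mathbb Z^d$ for which (1) fails at $h=V-|A|+1$.

**The simplex hypothesis.** For $m\ge4$ and $d\ge2$, take
$$A=\{0,\,e_1,\,(m-1)e_1,\,me_1\}\cup\{e_i,\ e_1+e_i:2\le i\le d\}.$$
Here $V=m+d-1$ and $|A|=2d+2$. The fibre of $hA$ over $k\in\mathbb N^{d-1}$, where $|k|\le h$, is
$$(m-1)\{0,\dots,h-|k|\}+\{0,\dots,h\}.$$
So $hA$ contains all lattice points of $h\Delta_A$ for $h\ge m-2$, but not for $h=m-3$. By Ehrhart's theorem, the threshold for (1) is exactly $m-2=V-|A|+d+1$. This exceeds the bound conjectured in [3] by $d-1$.

Two questions remain for simplices. Are there any exceptions to the bound $V-|A|+2$? And how quickly does the best constant in Theorem 1.2 tend to zero with $d$?

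## References

1. J. Beck and T. Fiala, *"Integer-making" theorems*, Discrete Appl. Math. 3 (1981).
2. G. Caviglia and K. Hilmer, *Bounds for regularity of toric varieties in terms of multiplicity*, arXiv:2610.03368.
3. M. J. Curran and L. Goldmakher, *Khovanskii's theorem and effective results on sumset structure*, Discrete Analysis 2021:27.
4. I. García-Marco, P. Gimenez and M. González-Sánchez, *Castelnuovo–Mumford regularity of toric varieties with at most one singular point*, arXiv:2603.18162.
5. A. Granville and G. Shakan, *The Frobenius postage stamp problem, and beyond*, Acta Math. Hungar. 161 (2020).
6. A. Granville, G. Shakan and A. Walker, *Effective results on the size and structure of sumsets*, Combinatorica 43 (2023).
7. A. Granville, J. Smith and A. Walker, *Improved stability for the size and structure of iterated sumsets in $\mathbb Z^d$*, Combinatorial Theory 5 (2025).
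8. A. Granville and A. Walker, *A tight structure theorem for sumsets*, Proc. Amer. Math. Soc. 149 (2021).
9. J. Herzog and T. Hibi, *Castelnuovo–Mumford regularity of simplicial semigroup rings with isolated singularity*, Proc. Amer. Math. Soc. 131 (2003).
10. L. T. Hoa and J. Stückrad, *Castelnuovo–Mumford regularity of simplicial toric rings*, J. Algebra 259 (2003).
11. A. G. Khovanskii, *Newton polyhedron, Hilbert polynomial, and sums of finite sets*, Funct. Anal. Appl. 26 (1992).
12. J. E. Olson, *On the sum of two sets in a group*, J. Number Theory 18 (1984).
13. H. E. Scarf, *An observation on the structure of production sets with indivisibilities*, Proc. Natl. Acad. Sci. USA 74 (1977).
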